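\documentclass[12pt]{article}

\usepackage{a4wide}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}

\begin{document}
\title{Morse shellings on products via shuffles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
J.-Y. Welschinger proved that tame Morse tilings or shellings on two complexes induce one on a primitive triangulation of their product, in such a way that critical vectors multiply and, in the pure dimensional case, palindromic $h$-vectors remain palindromic. We give a short and self-contained proof. A tame tile is encoded by a word with one marked letter, and the product of two tiles is shelled by the shuffles of the two words. The critical tile is then a unimodal shuffle, and the palindromic property comes from changing the signs of the letters.
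\end{abstract}

\section{Introduction}

A shelling of a pure simplicial complex cuts it into simplices from which some facets have been removed, and the $h$-vector counts these pieces according to the number of missing facets. N. Salepci and J.-Y. Welschinger \cite{SaWel} allowed one further face, of any codimension, to be missing. The resulting Morse tilings and shellings exist on many more complexes. Some of their tiles, counted by the critical vector, play the role of the critical cells in the discrete Morse theory of R. Forman \cite{For}. The main result of \cite{Wel1}, Theorem 3.8 there, describes their behaviour under products, see \S\ref{secprelim} for the definitions.

\begin{theo}[Welschinger]
\label{theointro}
If $\tau_1$ and $\tau_2$ are tame Morse tilings (resp. shellings) of $S_1$ and $S_2$, then some primitive triangulation of $S_1\times S_2$ has a tame Morse tiling (resp. shelling) $\tau$ with $c(\tau)=c(\tau_1)c(\tau_2)$. If $\tau_1$ and $\tau_2$ are pure dimensional with palindromic $h$-vectors, then $h(\tau)$ is palindromic too.
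\end{theo}

It is used in \cite{Wel1} to obtain Morse shellings on products of closed manifolds of dimensions at most three. The later existence theorems of \cite{Wel2, Wel3} apply to all complexes, but they subdivide and so add vertices. We know of no proof of Theorem \ref{theointro} besides the original one. That proof shells the staircase triangulation of a product of two simplices by means of mixed decompositions and the Cayley trick. It then intersects this shelling, or its mirror image, with a product of two tiles, and examines the result in a series of cases, according to the types of the tiles and the positions of their missing facets. The $h$-vector requires a further induction, which removes these facets one at a time.

Our purpose is to give a shorter proof, see Theorem \ref{theoproduct}. We keep the triangulation but let the shelling depend on the two tiles. Each tile is encoded by a word, whose descents record the missing facets and whose marked letter records the Morse face. The single identity
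\[
T(u)\times T(v)=\bigsqcup_{w \text{ shuffle of } u \text{ and } v} T(w),
\]
proved by sorting coordinates, then replaces the case analysis, and the critical and $h$-vectors can be read from the words. As a by-product, the condition on vertex orders in Theorem 3.10 of \cite{Wel1} disappears, see Theorem \ref{theohtiling}. We also avoid a difficulty in the original treatment of $h$-vectors, see \S\ref{subsecex}.

The use of the staircase triangulation, the reduction to two tiles and the form of the duality in Theorem \ref{theoduality} are taken from \cite{Wel1}. For words without a mark, our tools are classical. The identity above is then a version, for two chains, of the fundamental lemma on $(P,\omega)$-partitions of R. P. Stanley \cite{Stan}. It is also a half-open decomposition in the sense of M. K\"oppe and S. Verdoolaege \cite{KV}, compare \cite{JS}. The lexicographic shelling order is that of A. Bj\"orner \cite{Bjo}, and Lemma \ref{lemmacount} is the usual proof that the number of descents is shuffle-compatible, see \cite{Stan, Ges, GZ}. What we add is the encoding of Morse tiles by marked words and the determination of the critical shuffles. All the facts we use are proved below.

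Section \ref{secprelim} contains the definitions and section \ref{secmain} the statements. Words and their shuffles are introduced in section \ref{secsimplices}. They are applied to two tiles in section \ref{sectiles} and to two complexes in section \ref{seccomplexes}.

\tableofcontents

\section{Preliminaries}
\label{secprelim}

\subsection{Morse shellings}

The following notions come from \cite{SaWel, Wel1}. Simplicial complexes are finite, and a facet of a simplex is a face of codimension one.

\begin{defi}
A \emph{basic tile} of dimension $n$ and \emph{order} $k$ is the complement of $k$ facets in an $n$-simplex. A \emph{Morse tile} of order $k$ is either such a tile, or is obtained from one by also removing a non-empty face $\mu$, its \emph{Morse face}, which has codimension at least two and lies in none of the $k$ facets.

The face $\mu$ thus contains the $k$ vertices opposite to these facets. If it has no other vertex, the tile is \emph{critical of index $k$}. The closed and the open $n$-simplex are critical as well, of indices $0$ and $n$. No other tile is critical.
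\end{defi}

Tiles of order zero may have a Morse face in \cite{SaWel}, but not in \cite{Wel1}. Our proof works with either convention, see Remark \ref{remtypes}.

\begin{defi}
Let $K$ be a simplicial complex and $S$ a subset of $|K|$, which we may assume to be dense. A \emph{Morse tiling} $\tau$ of $S$ is a partition into Morse tiles, whose closures are simplices of $K$, such that the union $S^{\geq j}$ of the tiles of dimension at least $j$ is closed in $S$ for all $j\geq 0$. It is an \emph{$h$-tiling} if all tiles are basic, and \emph{pure dimensional} if they have the same dimension. A \emph{Morse shelling} is a Morse tiling whose tiles are totally ordered so that the union of every initial segment is closed in $S$.
\end{defi}

Let $n=\dim K$. The \emph{$h$-vector} $h(\tau)=(h_0,\dots,h_{n+1})$ counts the tiles of each order, and the \emph{critical vector} $c(\tau)=(c_0,\dots,c_n)$ counts the critical tiles of each index. Vectors are multiplied as lists of coefficients of polynomials. We write $\check h$ for the vector $h$ read backwards, and call $h$ \emph{palindromic} if $\check h=h$.

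\subsection{Tame Morse shellings}

A complex is \emph{ordered} if its edges are oriented and no two-simplex has a cyclically oriented boundary. This amounts to giving total orders on the vertices of all simplices, compatible with passing to faces.

\begin{defi}[\cite{Wel1}]
A Morse tile in an ordered simplex is \emph{tame} if its Morse face, when it has one, is spanned by a final segment of the vertices. A Morse tiling is \emph{tame} if $K$ can be ordered so that all tiles are tame.
\end{defi}

\section{Main results}
\label{secmain}

\subsection{Tilings of products}

Let $K_1$ and $K_2$ be ordered complexes. For $\sigma\in K_1$ and $\theta\in K_2$, give the vertices of $\sigma\times\theta$ the product partial order. The chains of these posets span the simplices of the \emph{staircase triangulation} of $|K_1|\times|K_2|$, see \cite[\S II.8]{ES} and \S\ref{subsecshuffles}. It is \emph{primitive}, which means that its only vertices are pairs of vertices. It is also ordered, since its simplices are chains. Theorem \ref{theointro} is therefore contained in the following statement.

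\begin{theo}
\label{theoproduct}
For $i=1,2$, let $K_i$ be an ordered complex and $\tau_i$ a Morse tiling (resp. shelling) of $S_i\subset|K_i|$ by tame tiles. Then, in the staircase triangulation, $S_1\times S_2$ has a Morse tiling (resp. shelling) $\tau$ by tame tiles such that $c(\tau)=c(\tau_1)c(\tau_2)$. If $\tau_1$ and $\tau_2$ are pure dimensional with palindromic $h$-vectors, then $h(\tau)$ is palindromic.
\end{theo}

\begin{theo}
\label{theohtiling}
Suppose in addition that $\tau_1$ and $\tau_2$ are $h$-tilings and that, whenever one of them contains an open simplex, the other contains no closed simplex. Then $\tau$ is an $h$-tiling, however $K_1$ and $K_2$ are ordered.
\end{theo}

\subsection{Products of tiles and duality}

Both results reduce to the case of two tame tiles $T_1$, $T_2$, of dimensions $n,m\geq1$ and orders $k,l$.

\begin{theo}
\label{theotiles}
In the staircase triangulation, $T_1\times T_2$ has a Morse shelling by tame tiles of dimension $n+m$. If $T_1$ and $T_2$ are both critical, exactly one of these tiles is critical, and its index is the sum of theirs. Otherwise none is critical.
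\end{theo}

\begin{theo}
\label{theoduality}
For fixed $n$ and $m$, the $h$-vector of the shelling constructed in \S\ref{subsecprooftiles} depends only on $k$ and $l$. Denoting it by $h^{k,l}$, we have $\check h^{k,l}=h^{n+1-k,\,m+1-l}$.
\end{theo}

\section{Words and products of two simplices}
\label{secsimplices}

\subsection{Marked words}

We identify every ordered $n$-simplex, $n\geq1$, with
\[
\Delta_n=\{(x_1,\dots,x_n)\in\R^n \mid 0=x_0\leq x_1\leq\dots\leq x_n\leq x_{n+1}=1\},
\]
where the vertex $i\in\{0,\dots,n\}$ consists of $i$ zeros followed by $n-i$ ones. The facet opposite to $i$ is $\{x_i=x_{i+1}\}$. The face spanned by $a,\dots,n$ is $\{x_a=0\}$ and has codimension $a$.

A \emph{word} is a sequence $u=(u_0,\dots,u_{n+1})$ of distinct real numbers, its letters. The letters $u_1,\dots,u_n$ are \emph{inner}, and the largest of all letters is the \emph{top}. For $0\leq i\leq n$, we say that $u_i$ \emph{rises} if $u_i<u_{i+1}$. Otherwise $u_i$ \emph{falls} and $i$ is a \emph{descent}. The word is \emph{unimodal} if it increases up to its top and decreases afterwards, monotone words included. It is \emph{marked} if a letter $u_a$ with $1\leq a\leq n+1$ has been singled out. We set
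\[
B(u)=\{x\in\Delta_n \mid x_i<x_{i+1} \text{ for every descent } i\},
\qquad
T(u)=\{x\in B(u)\mid x_a>0\}.
\]

\begin{lemma}
\label{lemmawords}
\begin{enumerate}
\item The set $T(u)$ is a tame Morse tile. If $a\geq2$, its order is the number of descents of $u$.
\item It is critical iff $u$ is unimodal with top $u_0$ or $u_a$. We then call $u$ \emph{critical}, and the index of $T(u)$ is the number of falling inner letters.
\item Given a tame tile $T$ of dimension $n$, there is $a\geq2$ such that $T=T(u)$ for every word $u$, marked at $u_a$, whose descents are the vertices opposite to the missing facets of $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $u$ has a descent $i<a$, the condition $x_a>0$ is redundant. Then $T(u)=B(u)$ is basic of positive order, so it is critical iff it is open, that is iff $u$ is decreasing.

Otherwise $u_0<\dots<u_a$. The face $\{x_a=0\}$ is one more missing facet if $a=1$, a Morse face if $2\leq a\leq n$, and empty if $a=n+1$. In each case, $T(u)$ is critical iff all of $a,\dots,n$ are descents, and its index is then $n+1-a$. This proves 1 and 2.

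For 3, let $a$ be the codimension of the Morse face, or $a=n+1$ if $T$ is basic.
\end{proof}

\subsection{Shuffles}
\label{subsecshuffles}

Two words $u=(u_0,\dots,u_{n+1})$ and $v=(v_0,\dots,v_{m+1})$ are \emph{compatible} if they have the same first letter, the same last letter, and no other letter in common. Put $N=n+m$. A \emph{shuffle} is an arrangement $w=(w_0,\dots,w_{N+1})$ of all their letters which contains $u$ and $v$ as subsequences. If $u_a$ and $v_b$ are marked, we mark in $w$ \emph{whichever of these two letters comes first}.

Given $(x,y)\in\Delta_n\times\Delta_m$, call $x_i$ the \emph{coordinate} of the letter $u_i$ and $y_j$ that of $v_j$. For a shuffle $w$, let $z_r$ be the coordinate of $w_r$ and set
\[
\Delta_w=\{(x,y)\mid 0=z_0\leq z_1\leq\dots\leq z_{N+1}=1\}.
\]
The map $(x,y)\mapsto(z_1,\dots,z_N)$ permutes the coordinates and identifies $\Delta_w$ with $\Delta_N$. We use it to regard $B(w)$ and $T(w)$ as subsets of $\Delta_w$.

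The simplices $\Delta_w$ are the closed chambers into which the hyperplanes $x_i=y_j$ cut $\Delta_n\times\Delta_m$, so they triangulate it. The vertex $r$ of $\Delta_w$ is the pair $(i,j)$, where $i$ and $j$ count the letters of $u$ and of $v$ among $w_1,\dots,w_r$. Hence the vertices of $\Delta_w$, in their order, form a maximal chain for the product order, and each maximal chain arises once. This is the ordered staircase triangulation. The description by chains is compatible with passing to faces, so these triangulations glue on a product of ordered complexes.

\begin{prop}
\label{propshuffle}
Let $u$ and $v$ be compatible marked words. Then
\[
B(u)\times B(v)=\bigsqcup_w B(w)
\qquad\text{and}\qquad
T(u)\times T(v)=\bigsqcup_w T(w),
\]
where $w$ runs over their shuffles. With the lexicographic order on shuffles, the second partition is a Morse shelling by tame tiles.
\end{prop}

\begin{proof}
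Fix $(x,y)\in\Delta_n\times\Delta_m$. Sort the letters by increasing coordinate, and letters of equal coordinate by increasing size. By definition, $x\in B(u)$ iff $u$ is sorted, $y\in B(v)$ iff $v$ is sorted, and $(x,y)\in B(w)$ iff $w$ is sorted. A sorted shuffle exists iff both $u$ and $v$ are sorted, and it is then unique. This gives the first partition. The second one follows, because on $\Delta_w$ the marked letter of $w$ has coordinate $\min(x_a,y_b)$.

Suppose that a point of $T(w)$ lies in $\Delta_{w'}$. Then $w'$ differs from $w$ only by a permutation of letters of equal coordinate. Since $w$ lists those in increasing order, $w\leq w'$. For every shuffle $s$, the union $\bigcup_{w\leq s}T(w)$ is therefore the intersection of $T(u)\times T(v)$ with the closed set $\bigcup_{w\leq s}\Delta_w$. All the tiles have dimension $N$, and they are tame by Lemma \ref{lemmawords}.
\end{proof}

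\section{Shellings on products of two tiles}
\label{sectiles}

\subsection{Preliminaries}

\begin{lemma}
\label{lemmacritical}
Let $u$ and $v$ be compatible marked words with the following property.
\begin{itemize}
\item[$(*)$] If one of their two tops is an unmarked inner letter, then so is the larger of the two.
\end{itemize}
Then a critical shuffle exists iff $u$ and $v$ are both critical. It is unique, and its falling inner letters are those of $u$ together with those of $v$.
\end{lemma}

\begin{proof}
Let $w$ be a critical shuffle. Its subsequence $u$ is unimodal. The top of $w$ is $w_0$, $u_a$ or $v_b$, so by $(*)$ the top of $u$ is $u_0$, $u_a$ or $u_{n+1}$. Since $w$ decreases from its marked letter on, $u_a\geq u_{n+1}$. Thus $u$ is critical, and so is $v$ by symmetry.

A letter which rises in $u$ or $v$ comes before a larger letter in the unimodal word $w$, so it rises in $w$. An inner letter which falls in the critical word $u$ or $v$ is either smaller than $w_0$, or does not come before the marked letter of $w$. In both cases it falls in $w$. Hence $w$ is the concatenation $w^+w^-$, where $w^+$ lists the first letter and the rising inner letters of $u$ and $v$ in increasing order, and $w^-$ lists the other letters in decreasing order.

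Conversely, let $u$ and $v$ be critical and define $w=w^+w^-$ by this rule. It is unimodal, and it is a shuffle because $u$ and $v$ are unimodal. If its top is not $w_0$, then it is the larger of $u_a$ and $v_b$. Both of them lie in $w^-$, so the larger comes first and is the marked letter of $w$. Thus $w$ is critical.
\end{proof}

\begin{lemma}
\label{lemmacount}
Let $u$ and $v$ be compatible words with $k$ and $l$ descents. For fixed $n$ and $m$, the number $d_r$ of their shuffles with $r$ descents depends only on $k$, $l$ and $r$.
\end{lemma}

\begin{proof}
Let $t\geq1$ be an integer. The points of $B(u)$ with coordinates in $\frac1t\Z$ correspond to the ways of writing $t$ as a sum of $n+1$ non-negative integers $t(x_{i+1}-x_i)$, of which $k$ prescribed ones are positive. There are $\binom{t+n-k}{n}$ of them, so the first partition of Proposition \ref{propshuffle} gives
\[
\binom{t+n-k}{n}\binom{t+m-l}{m}=d_t+\sum_{r<t}d_r\binom{t+N-r}{N}.
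\]
These relations determine $d_1,d_2,\dots$ from $d_0$, which equals $1$ if $k=l=0$ and $0$ otherwise.
\end{proof}

\subsection{Proof of Theorem \ref{theotiles}}
\label{subsecprooftiles}

By Proposition \ref{propshuffle} and Lemmas \ref{lemmawords} and \ref{lemmacritical}, it is enough to find compatible marked words satisfying $(*)$ such that $T_1=T(u)$ and $T_2=T(v)$. Call the pair of orders $(k,l)$ \emph{extreme} if it equals $(0,m+1)$ or $(n+1,0)$.

Suppose that it is not extreme. Take the descents and the marks $a,b\geq2$ given by Lemma \ref{lemmawords}.3. Only the signs of the differences $u_{i+1}-u_i$ are prescribed. Their sum can thus be made equal to $1$ unless $k=n+1$, and to $-1$ unless $k=0$, and likewise for $v$. One of these two values suits both words, so we can give them the same first and the same last letter. A small perturbation of the inner letters makes them compatible. Finally, if one of the tops is an unmarked inner letter, increase it beyond all other letters. This changes no descent and ensures $(*)$.

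If $(k,l)=(0,m+1)$, so that $T_2$ is an open simplex, take
\begin{equation}
\label{eqextreme}
u=(0,1,\dots,n+1),\qquad v=(0,N+1,N,\dots,n+1),
\end{equation}
with $a\geq2$ given by Lemma \ref{lemmawords}.3 and $b=1$. Then $T(v)=\{0<y_1<\dots<y_m<1\}=T_2$, and neither top is an unmarked inner letter. If $(k,l)=(n+1,0)$, exchange the roles of the two factors. \qed

\begin{remark}
\label{remtypes}
1) If $T_1$ and $T_2$ are basic and $(k,l)$ is not extreme, the marked letter is always the last one, so all tiles $T(w)$ are basic.

2) If some $T(w)$ has order zero and a Morse face, then $w$ is increasing with an inner mark. So $u$ and $v$ are increasing, which excludes the extreme cases, and one of them has an inner mark. Thus $T_1$ or $T_2$ already has order zero and a Morse face.
\end{remark}

\subsection{Proof of Theorem \ref{theoduality}}

If $(k,l)$ is not extreme, then neither is $(n+1-k,m+1-l)$. Since $a,b\geq2$, no shuffle $w$ is marked at $w_1$, so the order of $T(w)$ is the number of descents of $w$. The $h$-vector is thus $(d_0,\dots,d_{N+1})$, which depends only on $k$ and $l$ by Lemma \ref{lemmacount}. Now change the signs of all letters. The words $-u$ and $-v$ are compatible, with $n+1-k$ and $m+1-l$ descents, and a shuffle with $r$ descents becomes one with $N+1-r$ descents. Lemma \ref{lemmacount}, applied to $-u$ and $-v$, gives the duality.

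In every shuffle of the words (\ref{eqextreme}), the falling letters are exactly $v_1,\dots,v_m$. The $\binom{N-1}{m}$ shuffles with $w_1=u_1$ therefore give tiles of order $m$. The $\binom{N-1}{n}$ shuffles with $w_1=v_1$ are marked at $w_1$, which removes one more facet, and give tiles of order $m+1$. Exchanging the factors, the pair $(n+1,0)$ gives $\binom{N-1}{m}$ tiles of order $n+1=N+1-m$ and $\binom{N-1}{n}$ tiles of order $n=N+1-(m+1)$, as required. \qed

\subsection{Examples}
\label{subsecex}

1) The words $u=(0,2,4,1)$ and $v=(0,3,5,1)$, marked at their tops, encode two critical triangles of index one. Among their six shuffles, the critical one is $(0,2,3,5,4,1)$, of index two.

2) Let $T_1=\Delta_1$ and let $T_2$ be $\Delta_2$ without the facets opposite to $0$ and $2$. We may take $u=(0,1,2)$ and $v=(0,-1,3,2)$, marked at their last letter. The shuffles $(0,-1,1,3,2)$, $(0,-1,3,1,2)$ and $(0,1,-1,3,2)$ give three basic tiles of order two.

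For the same product, the order formula in \S5.2.1 of \cite{Wel1} gives tiles of orders $1,3,2$, whereas it gives $2,2,2$ when the missing facets are opposite to $1$ and $2$. So when the vertex orders are imposed, as they are in Theorem \ref{theoproduct}, the $h$-vector of the shelling used there is not determined by $k$ and $l$, contrary to what is asserted in the proof of Proposition 5.6 of \cite{Wel1}. Adapting the shelling to the tiles restores this property.

\section{Tilings on products of two complexes}
\label{seccomplexes}

\subsection{Proof of Theorems \ref{theoproduct} and \ref{theohtiling}}

The products $T_1\times T_2$, with $T_1\in\tau_1$ and $T_2\in\tau_2$, partition $S_1\times S_2$. Shell each of them as in \S\ref{subsecprooftiles}. If one factor is a point, which is critical of index zero, keep the product as a single tile. It is a copy of the other factor and satisfies the conclusion of Theorem \ref{theotiles} as well. We obtain a partition $\tau$ into tame tiles of the staircase triangulation, with $c(\tau)=c(\tau_1)c(\tau_2)$. The union of its tiles of dimension at least $j$ is the closed subset $\bigcup_{p+q=j}S_1^{\geq p}\times S_2^{\geq q}$, so $\tau$ is a Morse tiling. Under the hypothesis of Theorem \ref{theohtiling} no extreme pair occurs, and $\tau$ is an $h$-tiling by Remark \ref{remtypes}.

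Suppose that $\tau_1$ and $\tau_2$ are shellings, and let $S_{i,p}$ be the union of the first $p$ tiles of $\tau_i$. Order the products $T_1\times T_2$ lexicographically. The union of an initial segment has the form $(S_{1,p-1}\times S_2)\cup(S_{1,p}\times S_{2,q})$ and is closed in $S_1\times S_2$. Now concatenate the shellings of these products. An initial union of tiles is then $X\cup Z$, where $Z$ is closed in some product $P=T_1\times T_2$ and both $X$ and $X\cup P$ are closed. The closure of $Z$ lies in $X\cup P$ and meets $P$ in $Z$. Hence $X\cup Z$ is closed, and $\tau$ is a Morse shelling.

Finally, let $\tau_1$ and $\tau_2$ be pure of dimensions $n$ and $m$, with palindromic $h$-vectors. If $n$ or $m$ vanishes, $\tau$ consists of copies of one of them and there is nothing to prove. Otherwise, by Theorem \ref{theoduality},
\[
h(\tau)=\sum_{k,l}h_k(\tau_1)\,h_l(\tau_2)\,h^{k,l}
\qquad\text{and}\qquad
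\check h(\tau)=\sum_{k,l}h_{n+1-k}(\tau_1)\,h_{m+1-l}(\tau_2)\,h^{k,l},
\]
and these two sums agree term by term. \qed

\end{document}
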